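\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title{Rank jumps for genus two pencils on K3 surfaces via a ramified prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arriola Corpion and Salgado showed that the Mordell--Weil rank of the jacobians in a pencil of genus-2 curves on a K3 surface jumps on an infinite, or even non-thin, set of fibers over an extension of bounded degree, under conditions on the branch sextic. We give a short proof of both results, with the same bounds. The new points come from a quadratic extension of the constants that ramifies at a well-chosen prime, and the family is never pulled back to a multisection.
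\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $\eta:\mathcal{J}\to\PP^1_k$ be a family of abelian varieties, with generic fiber $J$ over $k(t)$. For a finite extension $l/k$, put $r(\eta,l)=\rank J(l(t))$. Silverman's specialization theorem bounds the rank of almost every fiber from below by this number. The \emph{rank jumps} are the fibers that exceed the bound:
\[
\mathcal{R}(\eta,l)=\{\, s\in\PP^1(l) \mid \mathcal{J}_s \text{ is smooth and } \rank\mathcal{J}_s(l)>r(\eta,l)\,\}.
\]

We consider the following families. Let $X$ be a K3 surface over $k$ given as the minimal resolution of a double plane $w^2=F(x,y,z)$, where $B=V(F)$ is a sextic with at most simple singularities. A pencil of genus-2 curves is obtained by pulling back the lines through a point $P\in\PP^2(k)$ that is not a singular point of $B$. We allow $P\in B$. From now on, $\eta$ is the family of jacobians of such a pencil. The purpose of this note is to give a simpler proof of the two main theorems of Arriola Corpion and Salgado \cite[Theorems 1.1 and 1.2]{AS}.

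\begin{theorem}\label{thm:infinite}
If $B_{\bar k}$ is not a union of lines, then $\mathcal{R}(\eta,l)$ is infinite for some extension $l/k$ with $[l:k]\le 12$.
\end{theorem}

A singular point of $B$ provides a whole pencil of genus-1 curves on $X$, and with it a larger set of jumps.

\begin{theorem}\label{thm:nonthin}
If $B$ has a $k$-rational singular point, then $\mathcal{R}(\eta,l)$ is not thin in $\PP^1(l)$ for some extension $l/k$ with $[l:k]\le 18$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{AS} a non-linear component of $B$ is required to be defined over $k$, which we do not need. In both theorems our field $l$ is a quadratic extension of a field $K\supset k$, and the conclusion already holds for $\mathcal{R}(\eta,l)\cap\PP^1(K)$.
\end{remark}

\subsection{Methodology and relation to the literature}

The usual geometric route to rank jumps is to pull the family back to a multisection with many rational points and to prove that the generic rank goes up. For elliptic surfaces, see \cite{Salgado,LS,PS}. The proof in \cite{AS} takes this route. It shows that a saliently ramified multisection gives an independent section after base change, and then specializes over a base of genus 1, using the Manin--Demjanenko theorem to deal with a possible constant part. Points on the multisection are supplied by \cite[Proposition 4.2]{MM}, whose proof uses Merel's theorem. For Theorem \ref{thm:nonthin} the same machinery is also applied to a genus-1 fibration on $X$.

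We keep the generic rank fixed instead. For a quadratic extension $l/K$ over which no new section appears, and for many $s\in\PP^1(K)$, we show that
\begin{equation}\label{eq:chain}
\rank\mathcal{J}_s(l)\;>\;\rank\mathcal{J}_s(K)\;\ge\; r(\eta,K)\;=\;r(\eta,l).
\end{equation}
The middle inequality is ordinary specialization over $\PP^1$. For the first, we take the difference of two conjugate points on the fiber. Conjugation negates this class, so it is independent of $\mathcal{J}_s(K)$ as soon as it has infinite order. It does have infinite order if the two points collide modulo a suitable ramified prime. The same observation, at the same prime, produces all the points we need on curves of genus 1. Thus one local statement, Lemma \ref{lem:local}, replaces all the steps listed above.

Several ingredients are borrowed. The $p$-adic construction of points of infinite order over quadratic fields goes back, for a single curve, to Frey and Jarden \cite{FJ}, Imai \cite{Imai} and Top \cite{Top}; part (1) of Lemma \ref{lem:local} is essentially their argument. Our auxiliary curves lie over tangent lines of $B$ and over lines through its singular points, as in \cite{BT,MM,AS}. The use of Faltings's theorem to escape a thin set is that of Pasten and Salgado \cite{PS}, also followed in \cite{AS}. What this note adds is the chain \eqref{eq:chain}, together with the choice of one residue disc in $\PP^2$ on which the local argument applies to all the relevant curves at once.

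\subsection{Organization of the text}

Section \ref{sec:background} states the results we quote and proves two lemmas on curves. Theorems \ref{thm:infinite} and \ref{thm:nonthin} are proved in Section \ref{sec:pencils}. Section \ref{sec:example} contains an example over $\QQ$.

\section{Background}\label{sec:background}

All number fields lie in a fixed algebraic closure $\bar k$. Points, lines and components are taken over $\bar k$ unless a field is named. \emph{Almost all} means all but finitely many. A binary form is \emph{separable} if it is nonzero and has no repeated root on $\PP^1$.

\subsection{Specialization and reduction}

We quote two standard facts.

\begin{theorem}[{\cite[Theorem C]{Silverman}}]\label{thm:silverman}
Let $K$ be a number field and $A$ an abelian variety over $K(t)$ with trivial $\bar k(t)/\bar k$-trace. The specialization map $A(K(t))\to A_s(K)$ is injective for almost all $s\in\PP^1(K)$.
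\end{theorem}

\begin{theorem}[{\cite[Appendix]{Katz}}]\label{thm:katz}
Let $A$ be an abelian variety with good reduction over a finite extension $M$ of $\QQ_p$ of ramification index $e<p-1$. The kernel of reduction on $A(M)$ is torsion-free.
\end{theorem}

\subsection{Hyperelliptic curves at a ramified prime}

\begin{lemma}\label{lem:local}
Let $p\ge5$, let $K$ be a number field embedded in $\QQ_p$, and put $\mathcal{O}=K\cap\ZZ_p$. Let $g\in\mathcal{O}[u,v]$ be a form of degree $4$ or $6$ that is separable modulo $p$, and suppose that $\delta=g(0,1)$ is nonzero with $\ord_p\delta$ odd. Let $C$ be the smooth projective curve $w^2=g(u,v)$ and let $l=K(\sqrt\delta)$.
\begin{enumerate}
\item We have $\rank\Jac(C)(l)>\rank\Jac(C)(K)$.
\item If $\deg g=4$, then $g(u,1)\in\delta K^{\times2}$ for infinitely many $u\in p\mathcal{O}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $w^2=g$ defines a smooth proper curve over $\ZZ_p$, so $C$ and $\Jac(C)$ have good reduction. The points $q^{\pm}=(0:1:\pm\sqrt\delta)$ are exchanged both by the hyperelliptic involution $\iota$ and by the generator $\sigma$ of $\mathrm{Gal}(l/K)$. They are distinct and $C$ has positive genus, so $D=[q^+-q^-]$ is nonzero. They have the same reduction $(0:1:0)$, so $D$ reduces to $0$. Since $\QQ_p(\sqrt\delta)$ has ramification index $2<p-1$, Theorem \ref{thm:katz} shows that $D$ has infinite order. As $\sigma D=-D$, no nonzero multiple of $D$ is $K$-rational. This proves (1).

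In (2) the genus is 1, so for each $n\in\ZZ$ there is a unique point $q_n\in C(l)$ with
\[
q_n\sim(n+1)q^+-nq^-.
\]
These points are distinct because $D$ has infinite order. Reducing the linear equivalence shows that they all reduce to $(0:1:0)$. Hence $q_n=(u_n:1:w_n)$ with $u_n$ in the maximal ideal. Both $\sigma q_n$ and $\iota q_n$ are equivalent to $(n+1)q^--nq^+$, so they are equal. Therefore $u_n\in p\mathcal{O}$ and $w_n\in K\sqrt\delta$. The $u_n$ take infinitely many values, and at most four of these are roots of $g(u,1)$.
\end{proof}

\subsection{Thin subsets}

Let $l$ be a number field. A set $T\subset\PP^1(l)$ is \emph{thin} if almost all its points lie in a finite union $\bigcup_i\varphi_i(Y_i(l))$, where the $Y_i$ are smooth, projective, geometrically integral curves over $l$ and the morphisms $\varphi_i:Y_i\to\PP^1$ have degree at least 2; see \cite[\S3.1]{Serre}.

\begin{lemma}\label{lem:thin}
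For every thin set $T\subset\PP^1(l)$ there is a finite set $\Sigma\subset\PP^1(\bar k)$ with the following property. If $E$ is a smooth projective curve of genus $1$ and $\psi:E\to\PP^1$ is a double cover over $l$ with at most one branch point in $\Sigma$, then $E(l)\cap\psi^{-1}(T)$ is finite.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of branch points of all the $\varphi_i$. One of the four branch points of $\psi$ lies outside $\Sigma$, so the double cover $E\times_{\PP^1}Y_i\to Y_i$ is geometrically integral. By the Riemann--Hurwitz formula $\varphi_i$ has at least two branch points, and $\psi$ is \'etale over one of them. So the normalization of $E\times_{\PP^1}Y_i$ is ramified over $E$ and has genus at least 2. By Faltings's theorem \cite[Satz 7]{Faltings}, such a curve has finitely many $l$-points.
\end{proof}

\section{Pencils of genus two curves on K3 surfaces}\label{sec:pencils}

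Let $X$, $F$, $B$, $P$ and $J$ be as in the introduction, and let $\phi:\PP^2\setminus\{P\}\to\PP^1$ be the projection from $P$. Since its singularities are simple, $B$ is reduced and has multiplicity at most 3 at each point. In particular, $B$ contains at most three lines through any point, and at most one line through $P$.

\begin{lemma}\label{lem:fg}
There is a number field $k_0\supset k$ with $J(\bar k(t))=J(k_0(t))$, and $J$ has trivial $\bar k(t)/\bar k$-trace.
\end{lemma}

\begin{proof}
Let $\mathcal{X}\to\PP^1$ be the fibration obtained by resolving the base points of the pencil. As a blow-up of a K3 surface, $\mathcal{X}_{\bar k}$ has finitely generated Picard group. Taking closures of divisors shows that this group surjects onto $\Pic(C)$, where $C$ is the generic fiber over $\bar k(t)$. A base point of the pencil gives a rational point of $C$, so $J(\bar k(t))=\Pic^0(C)$ is finitely generated. Take for $k_0$ a field of definition of a finite set of generators. The trace is trivial because the $\bar k$-points of a nonzero abelian variety do not form a finitely generated group.
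\end{proof}

\subsection{The curves above lines}

We use the same letter for a point of $\PP^2$ and for a vector representing it, and we write $Oa$ for the line joining distinct points $O$ and $a$.

\begin{definition}
A line is \emph{transverse} if it meets $B$ in exactly six points. It is \emph{elliptic at $O$} if it cuts out on $B$ a divisor $2O+b_1+b_2+b_3+b_4$ with the $b_i$ distinct. One of the $b_i$ may equal $O$.
\end{definition}

Consider the binary forms
\[
g_a(u,v)=F(uP+va),\qquad h_{O,a}(u,v)=v^{-2}F(uO+va).
\]
The second is a quartic form if $O$ is a singular point of $B$, or if $O$ is a smooth point of $B$ and $a$ lies on its tangent line. Both take the value $F(a)$ at $(0,1)$. The line $Pa$ is transverse exactly when $g_a$ is separable, and then $w^2=g_a$ is the member of the pencil above $\phi(a)$. The line $Oa$ is elliptic at $O$ exactly when $h_{O,a}$ is a separable quartic form.

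\begin{lemma}\label{lem:lines}
\mbox{}
\begin{enumerate}
\item Almost all lines through $P$ are transverse. Almost all lines through a singular point $O$ of $B$ are elliptic at $O$.
\item Suppose that $B$ is not a union of lines, and let $Z\subset\PP^2$ be finite. Then $B$ has a smooth point $R$ of degree at most $6$ over $k$ whose tangent line avoids $Z$ and meets $B$ in exactly four further points. This line is elliptic at $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $O$ be a point at which $B$ has multiplicity $m\in\{0,1,2,3\}$. Projection from $O$ is generically \'etale on every component of $B$ that is not a line through $O$. Hence almost all lines through $O$ meet $B$ with multiplicity $m$ at $O$ and multiplicity 1 elsewhere.

(2) Let $B_0$ be a non-linear component. We use classical facts on plane curves in characteristic 0 \cite[Chapters 4 and 5]{Fischer}. The curve $B_0$ has finitely many flexes and maps birationally onto its dual curve. By biduality, that dual is neither a line nor the dual of another component. So for almost all $R\in B_0$ the tangent line has contact of order exactly 2, avoids $Z$ and the singular points of $B$, and is tangent to $B$ nowhere else. Choose a $k$-line that is not contained in $B$ and misses the finitely many exceptional points of $B_0$. It meets $B_0$, and each of its points on $B$ has degree at most 6 over $k$.
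\end{proof}

\subsection{Rank jumps in one residue disc}

Both theorems follow from the next statement.

\begin{proposition}\label{prop:main}
Let $K/k$ be finite and let $\ell$ be a $K$-line that is elliptic at a point $R\in B(K)$. Suppose that there is a point $b\in\ell\cap B$, different from $R$ and $P$, such that $Pb$ is transverse.
\begin{enumerate}
\item There is a quadratic extension $l/K$ for which $\mathcal{R}(\eta,l)\cap\PP^1(K)$ is infinite.
\item Suppose also that $Q\in B(K)$ is a singular point not on $\ell$, that $Qb$ is elliptic at $Q$, and that $B$ contains no line through $P$ other than possibly $PQ$. Then $l$ can be chosen so that $\mathcal{R}(\eta,l)\cap\PP^1(K)$ is not thin in $\PP^1(l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), ignore all references to $Q$.

\smallskip
\emph{Step 1: the prime and the field.}
Represent $P,Q,R$ by vectors in $K^3$. Let $N$ be a number field containing $K$, the coordinates of $b$, and the field $k_0$ of Lemma \ref{lem:fg}. By hypothesis, the forms
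\begin{equation}\label{eq:forms}
g_b,\qquad h_{R,b},\qquad h_{Q,b}
\end{equation}
are separable. Infinitely many primes split completely in $N$. We may therefore fix $p\ge5$ and an embedding $N\subset\QQ_p$ such that $F,P,Q,R,b$ are integral and the forms \eqref{eq:forms} remain separable modulo $p$. Put $\mathcal{O}=K\cap\ZZ_p$.

The polynomial $h_{R,b}(u,1)=F(b+uR)$ vanishes at $u=0$, and this root is simple modulo $p$. Hence $\ord_pF(b+pR)=1$. As $\ell$ is defined over $K$ and $K$ is dense in $\QQ_p$, there is a vector $a_0\in\mathcal{O}^3$ on $\ell$ with $a_0\equiv b+pR\pmod{p^2}$. Set
\[
\delta=F(a_0),\qquad l=K(\sqrt\delta).
\]
Then $\ord_p\delta=1$, so $\sqrt\delta\notin N$ and $l\cap N=K$. Every point of $J(l(t))$ is also defined over $N(t)$, hence over $K(t)$. Thus $r(\eta,l)=r(\eta,K)$.

\smallskip
\emph{Step 2: the jumps.}
Consider the set
\[
\Omega=\{\,a\in\mathcal{O}^3 \mid a\equiv b \ (\mathrm{mod}\ p),\ \ F(a)\in\delta K^{\times2}\,\},
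\]
which contains $a_0$. Let $a\in\Omega$. The form $g_a\equiv g_b$ is separable modulo $p$. In particular $a$ is not a multiple of $P$, and $w^2=g_a$ is the smooth fiber above $s=\phi(a)\in\PP^1(K)$. Since $g_a(0,1)\in\delta K^{\times 2}$, Lemma \ref{lem:local}(1) gives $\rank\mathcal{J}_s(l)>\rank\mathcal{J}_s(K)$. By Lemma \ref{lem:fg} and Theorem \ref{thm:silverman}, we have $\rank\mathcal{J}_s(K)\ge r(\eta,K)$ for almost all $s$. This establishes \eqref{eq:chain}, so almost all points of $\phi(\Omega)$ lie in $\mathcal{R}(\eta,l)$.

\smallskip
\emph{Step 3: $\phi(\Omega)$ is infinite.}
Apply Lemma \ref{lem:local}(2) to $h_{R,a_0}$, which is congruent to $h_{R,b}$ modulo $p$. It gives infinitely many $u\in p\mathcal{O}$ with $a_0+uR\in\Omega$. So $\Omega$ represents infinitely many points of $\ell$. Moreover $P\notin\ell$, because $Pb$ is transverse and $\ell$ is not. Hence $\phi$ is injective on $\ell$, and (1) follows.

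\smallskip
\emph{Step 4: in case (2), $\phi(\Omega)$ is not thin.}
Let $T\subset\PP^1(l)$ be thin and let $\Sigma$ be as in Lemma \ref{lem:thin}. By the hypothesis on lines through $P$, the set
\[
W=\{P\}\cup\{\,c\in B\setminus\{P\} \mid \phi(c)\in\Sigma,\ \phi(c)\ne\phi(Q)\,\}
\]
is finite, and it does not contain $Q$. Since $Q\notin\ell$, Step 3 provides infinitely many lines $Qa$ with $a\in\Omega$. Choose one that avoids $W$.

The form $h_{Q,a}\equiv h_{Q,b}$ is separable modulo $p$. Let $E$ be the genus-1 curve $w^2=h_{Q,a}$, with the double cover
\[
\psi:E\to\PP^1,\qquad (u:v:w)\mapsto\phi(uQ+va).
\]
Its branch points lie in $\phi(Qa\cap B)$, so only $\phi(Q)$ can belong to $\Sigma$. By Lemma \ref{lem:local}(2), there are infinitely many $u\in p\mathcal{O}$ with $a+uQ\in\Omega$. Each gives a point $(u:1:w)\in E(l)$ above $\phi(a+uQ)$. By Lemma \ref{lem:thin}, only finitely many of these points map into $T$. Hence $\phi(\Omega)\not\subset T$. Adding finitely many points to a thin set leaves it thin, so (2) follows from Step 2.
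\end{proof}

\subsection{Proofs of the main theorems}

It remains to choose $\ell$ and $b$. Let $Z_P$ consist of $P$ and of the points of $B$ on those lines through $P$ that are neither transverse nor contained in $B$. For a singular point $Q$, define $Z_Q$ in the same way, with ``elliptic at $Q$'' in place of ``transverse''. These sets are finite by Lemma \ref{lem:lines}(1).

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Take $R$ and its tangent line $\ell$ from Lemma \ref{lem:lines}(2) with $Z=Z_P$, and put $K=k(R)$. At most one of the four points of $(\ell\cap B)\setminus\{R\}$ lies on a line through $P$ contained in $B$. If $b$ is any of the others, then $Pb$ is transverse. Proposition \ref{prop:main}(1) gives a field $l$ with $[l:k]\le2\cdot6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonthin}]
Let $Q\in B(k)$ be a singular point.

\smallskip
\textbf{Case 1: every line contained in $B$ passes through $Q$.}
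Then $B$ contains at most three lines, so it has a non-linear component. Take $R$ and $\ell$ from Lemma \ref{lem:lines}(2) with $Z=Z_P\cup Z_Q$, and put $K=k(R)$. One of the four points of $(\ell\cap B)\setminus\{R\}$ lies on no line contained in $B$. Call it $b$. Proposition \ref{prop:main}(2) applies and gives $[l:k]\le2\cdot6$.

\smallskip
\textbf{Case 2: $B$ contains exactly $n\ge1$ lines that miss $Q$.}
Let $B'$ be their union and $B''$ the union of the other components. The set $B'\cap B''$ is Galois-stable and has at most $n(6-n)\le9$ points. Choose a line $L\subset B'$, passing through $P$ if $P\in B'$, and a point $Q'\in L\cap B''$. Then $Q'\neq Q$ is a singular point of $B$, and $K=k(Q')$ has degree at most 9 over $k$.

Some component $B_0$ of $B$ is not a line through $Q$ or $Q'$. Otherwise $B''$ would consist of lines through $Q$, so $QQ'\subset B$, and the sextic $B$ would be a union of at most $3+3-1=5$ lines.

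If $B$ contains a line through $P$, that line passes through $Q$ or $Q'$ by the choice of $L$. After exchanging the names of these two $K$-points if necessary, we may assume that it passes through $Q$. In particular, $B_0$ is not a line through $P$ either. So for almost all $b\in B_0$ we have $b\notin\{P,Q,Q'\}$, the line $Pb$ is transverse, and the line $Qb$ is elliptic at $Q$. Projection from $Q'$ is non-constant on $B_0$, so almost all lines through $Q'$ contain such a point $b$. By Lemma \ref{lem:lines}(1), we can choose among them a $K$-line $\ell$ that misses $Q$ and is elliptic at $R=Q'$. Proposition \ref{prop:main}(2) applies and gives $[l:k]\le2\cdot9$.
\end{proof}

\begin{remark}
The argument also avoids two difficulties in \cite{AS}.
\begin{itemize}
\item[a)] In \cite[Theorem 2.1]{AS}, specialization is asserted to be injective almost everywhere with no condition on the trace. Over a base $E$ of genus 1 some condition is needed: in $E\times E\to E$, the diagonal and the constant section with value $s$ agree at $s$. Here we specialize only over $\PP^1$.
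\item[b)] Suppose that $Q$ is a triple point and that $P$ lies on a line of $B$ missing $Q$. Then the covers $\psi$ of Step 4 all have two branch points in common, whereas the proof of \cite[Theorem 3.11]{AS} allows for only one. The exchange of $Q$ and $Q'$ in Case 2 deals with this configuration.
\end{itemize}
\end{remark}

\section{An example}\label{sec:example}

The hypotheses of Proposition \ref{prop:main} can be checked by hand. Let $k=\QQ$ and
\[
F=x^6+y^6-2xyz^4.
\]
The only singularity of $B$ is the node $Q=(0:0:1)$. The lines $y=tz$ through $P=(1:0:0)\notin B$ give the pencil
\[
w^2=x^6-2tx+t^6,
\]
and such a line is transverse unless $t=0$ or $3^6t^{24}=5^5$. The tangent line at $R=(1:1:1)$ is $\ell:x+y=2z$. It misses $Q$, and it is elliptic at $R$ because
\[
F(1+\lambda,1-\lambda,1)=2\lambda^2(\lambda^4+15\lambda^2+16).
\]
Let $\lambda$ be a root of the quartic factor and let $b=(1+\lambda,1-\lambda,1)$. Then $\lambda^2\ne1$, so
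\[
h_{Q,b}=2(1-\lambda^2)\bigl(v^4-(u+v)^4\bigr)
\]
is separable. The number $\phi(b)=1-\lambda$ is nonzero and has degree at most 4 over $\QQ$. The roots of $3^6t^{24}=5^5$ have 5-adic valuation $5/24$, hence degree 24. So $Pb$ is transverse.

Proposition \ref{prop:main}(2) now applies with $K=\QQ$. There is a quadratic field $l$ such that the values $t\in\QQ$ at which the rank over $l$ jumps form a non-thin subset of $\PP^1(l)$. There are in fact infinitely many such fields, since $l$ is ramified at $p$ and $p$ may be taken arbitrarily large.

\begin{thebibliography}{99}

\bibitem{AS} A. Arriola Corpion and C. Salgado, \emph{Rank jumps for Jacobians of hyperelliptic curves on K3 surfaces}, arXiv:2604.03639 (2026).

\bibitem{BT} F. Bogomolov and Yu. Tschinkel, \emph{On the density of rational points on elliptic fibrations}, J. Reine Angew. Math. \textbf{511} (1999), 87--93.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

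\bibitem{Fischer} G. Fischer, \emph{Plane algebraic curves}, Student Mathematical Library 15, Amer. Math. Soc., 2001.

\bibitem{FJ} G. Frey and M. Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. (3) \textbf{28} (1974), 112--128.

\bibitem{Imai} H. Imai, \emph{On the rational points of some Jacobian varieties over large algebraic number fields}, Kodai Math. J. \textbf{3} (1980), 56--58.

\bibitem{Katz} N. M. Katz, \emph{Galois properties of torsion points on abelian varieties}, Invent. Math. \textbf{62} (1981), 481--502.

\bibitem{LS} D. Loughran and C. Salgado, \emph{Rank jumps on elliptic surfaces and the Hilbert property}, Ann. Inst. Fourier \textbf{72} (2022), 617--638.

\bibitem{MM} J. Mart\'inez-Mar\'in, \emph{Rational points on K3 surfaces of degree 2}, arXiv:2505.13262 (2025).

\bibitem{PS} H. Pasten and C. Salgado, \emph{Non-thin rank jumps for double elliptic K3 surfaces}, Manuscripta Math. \textbf{175} (2024).

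\bibitem{Salgado} C. Salgado, \emph{On the rank of the fibers of rational elliptic surfaces}, Algebra Number Theory \textbf{6} (2012), 1289--1314.

\bibitem{Serre} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{Silverman} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem{Top} J. Top, \emph{A remark on the rank of Jacobians of hyperelliptic curves over $\QQ$ over certain elementary abelian $2$-extensions}, T\^ohoku Math. J. (2) \textbf{40} (1988), 613--616.

\end{thebibliography}

\end{document}
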